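\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rep}{\mathcal{M}_{\textup{fd}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\jr}{\widehat{\jmath}}
\newcommand{\la}{\langle}
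\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Topological $q$-KZ equations at resonant weights]{Topological $q$-KZ equations at resonant weights:\\ The regularized fusion operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Clercq, Reshetikhin and Stokman proved that the $k$-point dynamical fusion operator of $U_q(\g)$ satisfies a system of $q$-KZ type equations when the highest weight is generic. We extend their theorem to all highest weights, for every $q$ that is not a root of unity. The fusion operator is replaced by an explicit regularization, and the equations acquire unipotent factors coming from Lefschetz operators of flag varieties. We compute the exact multiplicity with which the cohomology of these varieties occurs. This yields the optimal bounds on the Jordan blocks of the $q$-KZ operators, the polar set of the fusion operator, and a limit law for the Jordan form.
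\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dynamical fusion operators record how a composition of quantum vertex operators is rewritten as a single one. For a tuple $S=(V_1,\dots,V_k)$ of finite-dimensional $U_q(\g)$-modules and a generic weight $\lambda$, the fusion operator $j_S(\lambda)$ is an automorphism of $V_1\otimes\cdots\otimes V_k$. Using graphical calculus, De Clercq, Reshetikhin and Stokman \cite{DRS1} derived the topological $q$-KZ equations
\begin{equation}\label{old}
\cK_i(\lambda)\,j_S(\lambda)=j_S(\lambda)\,D_i(\lambda)\qquad(1\le i\le k).
\end{equation}
Here $D_i(\lambda)$ is diagonal, and $\cK_i(\lambda)$ is a product of R-matrices and a diagonal operator. The case $i=k=2$ is the equation of Arnaudon, Buffenoir, Ragoucy and Roche (ABRR) \cite{ABRR}. Both $\cK_i(\lambda)$ and $D_i(\lambda)$ are entire in $\lambda$, but $j_S(\lambda)$ has poles. The theorem leaves out the non-generic, or \emph{resonant}, weights, and these include all integral weights.

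This paper has three aims. The first is to remove the genericity assumption. Let $\Phi_\lambda$ be the integral root system of $\lambda$, with Weyl group $W_\lambda$ and with $d_\lambda$ positive roots. We split the tensor product into blocks according to the $W_\lambda$-orbits $O_0,\dots,O_k$ of the highest weights of the successive Verma modules. We show that $j_S$, multiplied by the block diagonal part of its inverse, has an invertible limit $\jr_S(\lambda)$ at every $\lambda$, and that
\begin{equation}\label{new}
\cK_i(\lambda)\,\jr_S(\lambda)=\jr_S(\lambda)\,D_i(\lambda)\,q^{2(N_i-N_{i-1})}\qquad(1\le i\le k).
\end{equation}
Each block is a module over the cohomology ring of a product $X_{O_1}\times\cdots\times X_{O_{k-1}}$ of flag varieties of type $\Phi_\lambda$. The operator $N_i$ is the action of an ample class of $X_{O_i}$, and $N_0=N_k=0$. For generic $\lambda$ the flag varieties are points and \eqref{new} is exactly \eqref{old}.

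The second aim is to measure the new terms. Any commuting family has some Jordan decomposition, so the substance of \eqref{new} lies in what can be said about the $N_i$. We prove that the number of free summands of a block over the cohomology ring is exactly
\[
\prod_{i=1}^k\ \min\{\dim V_i[\xi-\xi']\ :\ \xi'\in O_{i-1},\ \xi\in O_i\}.
\]
These two results form Theorem \ref{main}.

The third aim is to draw consequences for the spectral theory of the $q$-KZ operators. For each $\lambda$, the largest Jordan block of $\cK_i(\lambda)$, taken over all $S$, has size $d_\lambda+1$ for $i=1,k$ and size $2d_\lambda+1$ for $1<i<k$. In particular \eqref{old} cannot be extended to any resonant weight without a correction. We also find the exact polar set of $j_S$ on each weight space. For the ABRR operator we obtain the full Jordan form on the zero weight space at $\lambda=-\rho$, and for every $\lambda$ the limiting distribution of the block sizes on large tensor powers.

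Fusion operators at generic weights were studied in \cite{ABRR,EV}, and the sequel \cite{DRS2} to \cite{DRS1} also works with generic weights. Karolinsky, Stolin and Tarasov \cite{KST1,KST2} treat non-generic weights by passing to irreducible highest weight modules and to vectors killed by the kernel of the Shapovalov form. We keep the whole tensor product, where the singularities cannot be avoided. That the inverse Shapovalov form has simple poles is known, cf.\ \cite{ES}. Its relation to the ABRR equation and to Shapovalov elements has been developed by Mudrov \cite{Mu1,Mu2}.

The closest antecedent of the cohomology action is Soergel's theorem \cite{So} that the coinvariant algebra is the endomorphism ring of the antidominant projective in category $\mathcal O$. Futorny and Liu \cite{FL} develop Soergel's theory for quantum groups with $q$ a formal parameter. This theory and the projective functors of \cite{BG} suggested both the action and the multiplicity formula, although our proofs use neither. We borrow the gluing along reflection hyperplanes from \cite{GKM,Fi}, the filtration of Verma modules from Jantzen \cite{Ja}, and the use of total spectral projections from perturbation theory \cite{Ka}. To our knowledge, Theorem \ref{main} and the resulting description of the Jordan blocks are new even for $k=2$.

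We proceed in the following order. Section \ref{secVerma} introduces the integral Weyl group and its flag varieties, and computes the rank of a Shapovalov element on a weight space. Section \ref{secFusion} studies the spectral projections of the $q$-KZ operators near a resonant weight and constructs $\jr_S(\lambda)$. The main theorem is proved in Subsection \ref{subMain} and applied in Subsections \ref{subSharp} and \ref{subABRR}.

\section{Quantum groups and their Verma modules}\label{secVerma}

\subsection{The quantum group $U_q(\g)$}

Our conventions are those of \cite[\S1]{DRS1}. Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\hh$, roots $\Phi\supset\Phi^+$, simple roots $\alpha_a$ and Weyl group $W$. Let $Q\supset Q^+$ be the root lattice and its positive cone, $\Lambda\supset\Lambda^+$ the integral and the dominant integral weights, and $\rho$ the Weyl vector. We identify $\hh$ with $\hh^*$ by the invariant form $\la\cdot,\cdot\ra$. We write $\eta\le\xi$ if $\xi-\eta\in Q^+$.

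Fix $\tau\in\CC\setminus\pi\sqrt{-1}\,\QQ$ and put $q^c=e^{c\tau}$. The algebra $U_q=U_q(\g)$ has generators $E_a$, $F_a$ and $q^h$ ($h\in\hh$), antipode $\mathsf S$, and comultiplication
\[
\Delta(E_a)=E_a\otimes q^{\alpha_a}+1\otimes E_a,\quad
\Delta(F_a)=F_a\otimes1+q^{-\alpha_a}\otimes F_a,\quad \Delta(q^h)=q^h\otimes q^h.
\]
The subalgebras $U^+$ and $U^-$ generated by the $E_a$ and by the $F_a$ are domains, and $\dim U^-[-\gamma]$ is Kostant's partition function $P(\gamma)$. All modules are weight modules, and $M[\xi]$ denotes a weight space. The category $\Rep$ of finite-dimensional modules has the same characters as for $\g$. We write $M_\xi$ for the Verma module, $\mm_\xi$ for its highest weight vector and $L_\xi$ for its simple quotient.

Let $\omega$ be the automorphism of $U_q$ with $E_a\leftrightarrow F_a$ and $q^h\mapsto q^{-h}$. Let $x\mapsto x^{\mathsf t}$ be the anti-automorphism with $E_a\leftrightarrow F_a$ and $q^h\mapsto q^h$. We write $V^\omega$ for the twist of $V$ by $\omega$, and $M^\vee$ for the restricted dual of $M$ with the action $(xf)(m)=f(x^{\mathsf t}m)$.

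\subsection{The integral Weyl group}

Fix an arbitrary $\lambda\in\hh^*$ and put $\Xi=\lambda+\Lambda$. The set
\[
\Phi_\lambda=\{\alpha\in\Phi\ :\ q^{2\la\lambda+\rho,\alpha\ra}\in q^{\ZZ\la\alpha,\alpha\ra}\}
\]
depends only on $\Xi$. Put $\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$ and $d_\lambda=|\Phi_\lambda^+|$, and let $W_\lambda\subseteq W$ be generated by the reflections $s_\alpha$ with $\alpha\in\Phi_\lambda$. We call $\lambda$ \emph{generic} if $\Phi_\lambda=\emptyset$. This is the condition of \cite{DRS1}, with the periodicity of $c\mapsto q^c$ taken into account. For $\xi\in\Xi$ and $\alpha\in\Phi_\lambda$, define the integer $n_\alpha(\xi)$ by
\[
q^{2\la\xi+\rho,\alpha\ra}=q^{n_\alpha(\xi)\la\alpha,\alpha\ra}.
\]

\begin{lemma}
The set $\Phi_\lambda$ is $W_\lambda$-stable. There is $\zeta\in\hh^*$ such that $\xi-\zeta\in\QQ\Lambda$ and $n_\alpha(\xi)=\la\xi-\zeta,\alpha^\vee\ra$ for all $\xi\in\Xi$ and $\alpha\in\Phi_\lambda$.
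\end{lemma}
\begin{proof}
For $\alpha,\beta\in\Phi_\lambda$ we have $q^{2\la\lambda+\rho,s_\alpha\beta\ra}=q^{(n_\beta(\lambda)-n_\alpha(\lambda)\la\alpha,\beta^\vee\ra)\la\beta,\beta\ra}$, so $s_\alpha\beta\in\Phi_\lambda$.

Choose a $\QQ$-linear map $\CC\to\QQ$ with $1\mapsto1$ and $\pi\sqrt{-1}/\tau\mapsto0$. Let $\xi\mapsto\bar\xi$ be the induced map $\Lambda\otimes\CC\to\Lambda\otimes\QQ$. Since $\la\xi+\rho,\alpha^\vee\ra\in n_\alpha(\xi)+\QQ\pi\sqrt{-1}/\tau$, we get $n_\alpha(\xi)=\la\bar\xi+\rho,\alpha^\vee\ra$. Take $\zeta=\xi-\bar\xi-\rho$, which is independent of $\xi\in\Xi$.
\end{proof}

For integral $\lambda$ this gives $\zeta=-\rho$. The group $W_\lambda$ acts on $\Xi$ by $w*\xi=\zeta+w(\xi-\zeta)$, and $s_\alpha*\xi=\xi-n_\alpha(\xi)\alpha$. From now on \emph{orbit} refers to this action.

An orbit $O$ has a unique element $O^+$ with $n_\alpha(O^+)\ge0$ for all $\alpha\in\Phi_\lambda^+$, and a unique element $O^-$ with the opposite inequalities. They are its largest and smallest elements, and the longest element of $W_\lambda$ interchanges them. We call $O$ \emph{regular} if no $n_\alpha$ vanishes on it. The eigenvalue
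\[
c(\xi)=q^{\la\xi,\xi+2\rho\ra}
\]
of the quantum Casimir satisfies $c(s_\alpha*\xi)=c(\xi)$, so it has a constant value $c(O)$ on $O$.

\begin{definition}
For $V\in\Rep$ and orbits $O',O$ we set
\[
m_V(O',O)=\min\{\dim V[\xi-\xi']\ :\ \xi'\in O',\ \xi\in O\}.
\]
\end{definition}
Weight multiplicities are $W$-invariant, so either $\xi$ or $\xi'$ may be held fixed in this minimum.

\subsection{Flag varieties}\label{subFlag}

For $\xi\in O$ define a polynomial in $z\in\hh^*$ by
\[
e_\xi(z)=\prod_{\alpha\in\Phi_\lambda:\ n_\alpha(\xi)>0}\la\alpha,z\ra .
\]
Then $e_{w*\xi}(z)=e_\xi(w^{-1}z)$. Its degree $d_O$ is at most $d_\lambda$, with equality exactly for regular $O$.

Let $W_O\subseteq W_\lambda$ be the stabilizer of $O^+$. Let $H_O$ be the quotient of $\CC[\hh^*]^{W_O}$ by the ideal generated by the homogeneous $W_\lambda$-invariants of positive degree. We write $\ell_O$ both for the polynomial $\la O^+-\zeta,z\ra$ and for its class in $H_O$. Finally, let $X_O$ be the partial flag variety attached to $W_O$ of a semisimple group with root system $\Phi_\lambda$. It has dimension $d_O$. We use three classical facts.
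\begin{enumerate}
\item[(H1)] (Borel's presentation, see \cite{BGG}.) We have $H_O\simeq H^*(X_O,\CC)$ after doubling degrees. Thus $H_O$ has dimension $|O|$ and satisfies Poincar\'e duality with top degree $d_O$. We put $b_s(O)=\dim H^{2s}(X_O,\CC)$.
\item[(H2)] (Hard Lefschetz.) The weight $O^+-\zeta$ defines an ample line bundle on $X_O$, whose class is $\ell_O$ up to sign. Hence multiplication by $\ell_O$ has $b_s(O)-b_{s-1}(O)$ Jordan blocks of size $d_O+1-2s$ for $0\le s\le d_O/2$, and no others.
\item[(H3)] (Localization \cite{AB}.) The rational function $\sum_{\xi\in O}\la\xi-\zeta,z\ra^{d_O}/e_\xi(z)$ is constant. Its value $\deg O$ is the degree of this line bundle, a positive integer.
\end{enumerate}

\subsection{The Shapovalov form}

For $\xi\in\hh^*$, the symmetric bilinear form $B_\gamma(\xi)$ on $U^-[-\gamma]$ is defined by $y^{\mathsf t}y'\mm_\xi=B_\gamma(\xi)(y,y')\mm_\xi$. We regard its inverse as an element of $U^-[-\gamma]^{\otimes2}$. Up to a nowhere vanishing entire function of $\xi$,
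\begin{equation}\label{det}
\det B_\gamma(\xi)=\prod_{\alpha\in\Phi^+}\prod_{n\ge1}\bigl(q^{2\la\xi+\rho,\alpha\ra}-q^{n\la\alpha,\alpha\ra}\bigr)^{P(\gamma-n\alpha)} .
\end{equation}
This is due to De Concini and Kac \cite{DK}; see \cite[\S8]{HY} for arbitrary $q$ that is not a root of unity.

For $\xi\in\Xi$ let $M_\xi=M_\xi^0\supseteq M_\xi^1\supseteq\cdots$ be the Jantzen filtration. The space $M_\xi^s[\xi-\gamma]$ consists of the vectors $y(0)\mm_\xi$, where $y\in U^-[-\gamma][[t]]$ and $B_\gamma(\xi+t\rho)(y,\cdot)\equiv0$ modulo $t^s$. By contravariance the $M_\xi^s$ are submodules, and $M_\xi^1$ is the maximal proper submodule. The Smith normal form of $B_\gamma(\xi+t\rho)$ and \eqref{det} give the sum formula
\begin{equation}\label{sum}
\sum_{s>0}\operatorname{ch}M_\xi^s=\sum_{\alpha\in\Phi_\lambda^+:\ n_\alpha(\xi)>0}\operatorname{ch}M_{s_\alpha*\xi}.
\end{equation}
The next lemma is standard for $\g$. We include the proof to cover all of our $q$ and $\lambda$.

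\begin{lemma}\label{verma}
Let $O$ be an orbit and $\xi\in O$.
\begin{enumerate}
\item $M_{O^-}$ is simple. The module $M_\xi$ has finite length, and its composition factors $L_\eta$ satisfy $\eta\in O$ and $\eta\le\xi$.
\item There are embeddings $M_{O^-}\hookrightarrow M_\xi\hookrightarrow M_{O^+}$.
\item Every nonzero submodule of $M_{O^+}$ contains $M_{O^-}$, and $\Hom_{U_q}(M_{O^-},M_{O^+})$ is one-dimensional. Moreover $M_{O^+}^{d_O}\ne0$ and $M_{O^+}^{d_O+1}=0$.
\item $\Ext^1(M_{O^+},L_\eta)=0$ in the category of weight modules, for all $\eta\in\Xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from \eqref{sum} by induction on the finite ordered set $O$.

(2) It suffices to embed $M_{\xi-n\alpha}$ in $M_\xi$ when $\alpha\in\Phi_\lambda^+$ and $n=n_\alpha(\xi)>0$. For a dense set of $\xi'\in\xi+\alpha^\perp$, only the factor of \eqref{det} labelled $(\alpha,n)$ vanishes. Then $\xi'-n\alpha$ is the largest weight of the maximal proper submodule of $M_{\xi'}$. So some nonzero $y\in U^-[-n\alpha]$ makes $y\mm_{\xi'}$ singular. The existence of such a $y$ is a closed condition on $\xi'$, and therefore holds at $\xi$. Nonzero maps between Verma modules are injective because $U^-$ is a domain.

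(3) For a submodule $X\subseteq M_{O^+}$ put $g_X(r)=\sum_{\hgt\gamma\le r}\dim X[O^+-\gamma]$, and let $g=g_{M_{O^+}}$. Then $g(r)$ is asymptotic to a positive multiple of $r^{|\Phi^+|}$. A nonzero $X$ contains a free $U^-$-module, so $g(r-r_0)\le g_X(r)\le g(r)$ for some $r_0$. Hence $g_X/g\to1$. Any two nonzero submodules therefore intersect, which gives the first two claims since $M_{O^-}$ is simple. By \eqref{sum}, the sum of $g_X/g$ over $X=M_{O^+}^s$ with $s>0$ tends to $d_O$. So exactly $d_O$ of these submodules are nonzero.

(4) First, $\Ext^1(M_\xi,M_\eta^\vee)=0$. Indeed, unless $\xi<\eta$, a lift of $\mm_\xi$ of weight $\xi$ is singular; the case $\xi<\eta$ follows by applying $\vee$. So $\Ext^1(M_{O^+},L_\eta)$ is a quotient of $\Hom_{U_q}(M_{O^+},M_\eta^\vee/L_\eta)$. If this space were nonzero, (1) would give $\eta\in O$ and $\eta>O^+$, which is impossible.
\end{proof}

\subsection{The rank of a Shapovalov element}

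Let $y_O\in U^-[O^--O^+]$ be the nonzero element, unique up to a scalar, for which $y_O\mm_{O^+}$ is singular.

We study it through vertex operators with values in dual Verma modules. Let $\mu\in\hh^*$ and $V\in\Rep$, and let $\mathrm{ev}:M_\mu^\vee\to\CC$ be evaluation at $\mm_\mu$. The formula $\tilde u(x)=(\mathrm{ev}\otimes\id)(x\otimes1)u$ identifies vectors $u\in M_\mu^\vee\otimes V$ with linear maps $\tilde u:U^+\to V$ that vanish in almost all degrees. The vector $u$ is singular if and only if $(E_a\otimes1)u=(1\otimes\mathsf S^{-1}(E_a))u$ for all $a$, that is,
\begin{equation}\label{sing}
\tilde u(x)=\mathsf S^{-1}(x)\,\tilde u(1)\qquad(x\in U^+).
\end{equation}
Hence the expectation value $\phi\mapsto(\mathrm{ev}\otimes\id)\phi(\mm_\xi)$ is an isomorphism
\begin{equation}\label{expv}
\Hom_{U_q}(M_\xi,M_\mu^\vee\otimes V)\simeq V[\xi-\mu]
\end{equation}
for all $\xi$ and $\mu$. Since $\mathrm{ev}\circ F_a=0$, we also have
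\begin{equation}\label{evF}
(\mathrm{ev}\otimes\id)\circ\Delta(y)=q^{-\la\mu,\gamma\ra}\,y\circ(\mathrm{ev}\otimes\id)\qquad(y\in U^-[-\gamma]).
\end{equation}

\begin{proposition}\label{ranky}
Let $O',O$ be orbits, $\mu\in O'$ and $V\in\Rep$. The map
\[
y_O:V[O^+-\mu]\longrightarrow V[O^--\mu]
\]
has rank $m_V(O',O)$. It is injective if $\mu=O'^-$ and surjective if $\mu=O'^+$.
\end{proposition}
\begin{proof}
By Lemma \ref{verma}(2),(3) the map factors through $V[\xi-\mu]$ for each $\xi\in O$. So its rank is at most $m_V(O',O)$.

The surjection $M_\mu^\vee\to M_{O'^-}^\vee$ and restriction to $M_{O^-}$ give a commutative square
\[
\begin{CD}
\Hom_{U_q}(M_{O^+},M_\mu^\vee\otimes V)@>>>\Hom_{U_q}(M_{O^+},M_{O'^-}^\vee\otimes V)\\
@VVV @VVV\\
\Hom_{U_q}(M_{O^-},M_\mu^\vee\otimes V)@>>>\Hom_{U_q}(M_{O^-},M_{O'^-}^\vee\otimes V).
\end{CD}
\]
By \eqref{expv} and \eqref{evF}, the left arrow is our map up to a nonzero scalar, and the right arrow is the corresponding map for $O'^-$.

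The module $M_\mu^\vee\otimes V$ has finite length, because its character is a finite sum of Verma characters. So the top arrow is surjective by Lemma \ref{verma}(4). Next, $M_{O'^-}^\vee\otimes V\simeq M_{O'^-}\otimes V$ has a filtration by Verma modules, and is thus torsion free over $U^-$. So the right arrow is injective. The rank of the left arrow is therefore at least $\dim V[O^+-O'^-]\ge m_V(O',O)$.

Equality holds throughout. In particular $m_V(O',O)=\dim V[O^+-O'^-]=\dim V[O^--O'^+]$, which gives surjectivity for $\mu=O'^+$.
\end{proof}

\section{Fusion operators near a resonant weight}\label{secFusion}

\subsection{The dynamical fusion operator}

In this subsection $\lambda$ is generic. For $v\in V[\beta]$ let $\phi_\lambda^v:M_\lambda\to M_{\lambda-\beta}\otimes V$ be the intertwiner with expectation value $v$. Let $S=(V_1,\dots,V_k)$ with $V_i\in\Rep$, and let $v_i\in V_i[\nu_i]$. By definition, $j_S(\lambda)(v_1\otimes\cdots\otimes v_k)$ is the expectation value of
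\[
(\phi_{\lambda_1}^{v_1}\otimes\id)\cdots(\phi_{\lambda_{k-1}}^{v_{k-1}}\otimes\id)\phi_{\lambda_k}^{v_k},\qquad \lambda_i=\lambda-\nu_{i+1}-\cdots-\nu_k .
\]
Put $V'=V_1\otimes\cdots\otimes V_i$ and $V''=V_{i+1}\otimes\cdots\otimes V_k$. Fusing the two groups of intertwiners separately gives
\begin{equation}\label{cocycle}
j_S(\lambda)=j_{(V',V'')}(\lambda)\bigl(j_{(V_1,\dots,V_i)}(\lambda-\mathrm h'')\otimes j_{(V_{i+1},\dots,V_k)}(\lambda)\bigr),
\end{equation}
where $\mathrm h''$ stands for the weight in $V''$.

We need the known expression of the two-point operator through the Shapovalov form. For $k=2$, with $\xi=\lambda-\nu_2$ and $\mu=\xi-\nu_1$, it reads
\begin{equation}\label{two}
j_S(\lambda)(v_1\otimes v_2)=\sum_{\gamma\in Q^+}(-1)^{\hgt\gamma}q^{-\la\gamma,\mu+\nu_2+\rho+\gamma/2\ra}\,(\id\otimes\omega)\bigl(B_\gamma(\xi)^{-1}\bigr)(v_1\otimes v_2).
\end{equation}
To see this, write $B_\gamma(\xi)^{-1}=\sum y\otimes y'$. By \eqref{sing} we have $\phi_\lambda^{v_2}(\mm_\lambda)=\sum_\gamma\sum y\mm_\xi\otimes\mathsf S^{-1}(y'^{\,\mathsf t})v_2$. Moreover $\mathsf S^{-1}(y'^{\,\mathsf t})v_2=(-1)^{\hgt\gamma}q^{-\la\gamma,\nu_2+\rho+\gamma/2\ra}\omega(y')v_2$. Now apply $\phi_\xi^{v_1}$ and use \eqref{evF}. By \eqref{cocycle} and \eqref{two}, $j_S$ extends meromorphically to $\hh^*$.

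Let $\cR$ be the universal R-matrix of \cite[\S1.4]{DRS1}. Let $\kappa_{il}$ and $q^{2\theta(\lambda)}_i$ multiply $v_1\otimes\cdots\otimes v_k$ by $q^{\la\nu_i,\nu_l\ra}$ and $q^{\la2(\lambda+\rho)-\nu_i,\nu_i\ra}$ respectively. The operators in \eqref{old} are
\begin{align*}
\cK_i(\lambda)&=\cR^{21}_{i-1,i}\cdots\cR^{21}_{1,i}\ \Bigl(q^{2\theta(\lambda)}_i\prod_{l\ne i}\kappa_{il}^{-1}\Bigr)\ (\cR^{21}_{i,k})^{-1}\cdots(\cR^{21}_{i,i+1})^{-1},\\
D_i(\lambda)&=q^{2\theta(\lambda)}_i\prod_{l>i}\kappa_{il}^{-2}.
\end{align*}
Note that $D_i(\lambda)$ multiplies $v_1\otimes\cdots\otimes v_k$ by $c(\lambda_i)/c(\lambda_{i-1})$.

\begin{theorem}[{\cite[\S3.3]{DRS1}}]\label{DRS}
For generic $\lambda$ and $1\le i\le k$ we have $\cK_i(\lambda)j_S(\lambda)=j_S(\lambda)D_i(\lambda)$.
\end{theorem}
The convention $\mathrm{Im}\,\tau>0$ of \cite{DRS1} plays no role in its derivation. Generic weights are dense, so this is an identity of meromorphic functions.

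\subsection{Spectral projections}

From now on $\lambda$ is arbitrary and $k\ge2$. Fix $\nu\in\Lambda$ and put
\[
Y=(V_1\otimes\cdots\otimes V_k)[\nu],\qquad \xi_0=\lambda-\nu,\qquad\xi_k=\lambda .
\]
Then $Y$ is the direct sum of the spaces
\[
Y_{\bxi}=V_1[\xi_1-\xi_0]\otimes\cdots\otimes V_k[\xi_k-\xi_{k-1}],\qquad\bxi=(\xi_1,\dots,\xi_{k-1})\in\Xi^{k-1}.
\]
Let $p_{\bxi}$ be the projection onto $Y_{\bxi}$. For $0<i<k$ let $p_{i,\xi}$ be the sum of the $p_{\bxi}$ with $\xi_i=\xi$. Only finitely many of these projections are nonzero.

Order $\Xi^{k-1}$ componentwise. We call an operator \emph{triangular} if it maps each $Y_{\bxi}$ into $\bigoplus_{\bet\le\bxi}Y_{\bet}$, and \emph{unitriangular} if in addition its diagonal part is the identity. By \eqref{cocycle}, \eqref{two} and induction on $k$, the operator
\[
j(z)=j_S(\lambda+z)|_Y
\]
is unitriangular. By \eqref{det} there is a ball $\mathcal B$ around $0$ in which $j(z)$, and hence $j(z)^{-1}$, is holomorphic away from the hyperplanes $\alpha^\perp$ with $\alpha\in\Phi_\lambda$. Define commuting meromorphic idempotents
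\[
\Pi_{i,\xi}(z)=j(z)\,p_{i,\xi}\,j(z)^{-1},\qquad\Pi_{\bxi}(z)=j(z)\,p_{\bxi}\,j(z)^{-1}=\prod_i\Pi_{i,\xi_i}(z).
\]
The last factor of \eqref{cocycle} commutes with $p_{i,\xi}$. So $\Pi_{i,\xi}$ is unchanged if we replace $j_S$ by $j_{(V',V'')}$. Unitriangularity gives $p_{\bxi}j(z)^{-1}p_{\bxi}=p_{\bxi}$, whence
\begin{equation}\label{jPi}
j(z)=\sum_{\bxi}\Pi_{\bxi}(z)\,p_{\bxi}.
\end{equation}

The operators $C_i(z)=c(\xi_0+z)\,\cK_1(\lambda+z)\cdots\cK_i(\lambda+z)|_Y$ are entire in $z$. By Theorem \ref{DRS} we have $C_0(z)=c(\xi_0+z)$, $C_k(z)=c(\xi_k+z)$ and
\begin{equation}\label{spec}
C_i(z)=\sum_{\xi\in\Xi}c(\xi+z)\,\Pi_{i,\xi}(z)\qquad(0<i<k).
\end{equation}

\begin{lemma}\label{res}
Let $\alpha\in\Phi_\lambda$ and $\xi\in\Xi$. If $s_\alpha*\xi=\xi$, then $\Pi_{i,\xi}$ has no pole along $\alpha^\perp$. Otherwise it has at most a simple pole there, and $\Pi_{i,\xi}+\Pi_{i,s_\alpha*\xi}$ has none.
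\end{lemma}
\begin{proof}
Suppose that $\eta\in\Xi$ and $c(\eta+z)=c(\xi+z)$ for all $z\in\alpha^\perp$. The ratio of the two sides is a constant times $q^{2\la\eta-\xi,z\ra}$. So $\eta=\xi-x\alpha$, and $x\in\QQ$ because $\eta-\xi\in\Lambda$. The equation $c(\eta)=c(\xi)$ now implies $x(x-n_\alpha(\xi))\in\QQ\pi\sqrt{-1}/\tau$. Since $q$ is not a root of unity, we get $\eta\in\{\xi,s_\alpha*\xi\}$.

Put $\xi'=s_\alpha*\xi$. At a general point $z_0$ of $\alpha^\perp\cap\mathcal B$, the number $c(\xi+z_0)=c(\xi'+z_0)$ thus differs from the eigenvalues in the remaining nonzero terms of \eqref{spec}. Near $z_0$, the sum of the $\Pi_{i,\eta}(z)$ over the set $\{\xi,\xi'\}$ is then the integral of the resolvent of $C_i(z)$ over a fixed small circle. Hence this sum is holomorphic near $z_0$. If $\xi'\ne\xi$, then
\[
\bigl(c(\xi+z)-c(\xi'+z)\bigr)\Pi_{i,\xi}(z)=\bigl(C_i(z)-c(\xi'+z)\bigr)\bigl(\Pi_{i,\xi}(z)+\Pi_{i,\xi'}(z)\bigr),
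\]
and the scalar on the left vanishes to first order along $\alpha^\perp$.
\end{proof}

\begin{lemma}\label{lead}
Let $O$ be an orbit and $\xi\in O$. Then $e_\xi\Pi_{i,\xi}$ is holomorphic on $\mathcal B$. Its value $A_{i,O}$ at $z=0$ does not depend on $\xi\in O$.
\end{lemma}
\begin{proof}
By Lemma \ref{res} this meromorphic function has no polar divisor, so it is holomorphic. It suffices to compare $\xi$ with $\xi'=s_\alpha*\xi$, where $n_\alpha(\xi)>0$. Write $e_\xi(z)=\la\alpha,z\ra e'(z)$. Then $e_{\xi'}(z)=-\la\alpha,z\ra e'(s_\alpha z)$. At a general point of $\alpha^\perp$ we have $s_\alpha z=z$, and $\la\alpha,z\ra\Pi_{i,\xi}=-\la\alpha,z\ra\Pi_{i,\xi'}$ by Lemma \ref{res}. So $e_\xi\Pi_{i,\xi}$ and $e_{\xi'}\Pi_{i,\xi'}$ agree on $\alpha^\perp\cap\mathcal B$, and in particular at $0$.
\end{proof}

\subsection{The cohomology action and the regularized fusion operator}

For $f\in\CC[\hh^*]^{W_O}$ and $\xi=w*O^+$ put $f_\xi(z)=f(w^{-1}z)$. Define
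\[
\pi_{i,O}(f;z)=\sum_{\xi\in O}f_\xi(z)\,\Pi_{i,\xi}(z).
\]

\begin{proposition}\label{action}
The function $\pi_{i,O}(f;z)$ is holomorphic on $\mathcal B$. Its value at $0$ defines a multiplicative linear map $\pi_{i,O}:H_O\to\mathrm{End}(Y)$. The images of all these maps commute, and
\[
\pi_{i,O}(\ell_O^{d_O})=\deg O\cdot A_{i,O},\qquad C_i(0)=\sum_Oc(O)\,\pi_{i,O}(q^{2\ell_O}).
\]
\end{proposition}
\begin{proof}
The polynomials $f_\xi$ and $f_{s_\alpha*\xi}$ agree on $\alpha^\perp$. So the poles cancel in pairs by Lemma \ref{res}. Multiplicativity and commutativity hold for general $z$, and therefore at $0$. If $f$ is $W_\lambda$-invariant with $f(0)=0$, then $\pi_{i,O}(f;z)=f(z)\pi_{i,O}(1;z)$ vanishes at $0$. Hence the map factors through $H_O$.

We have $(\ell_O)_\xi(z)=\la\xi-\zeta,z\ra$. By homogeneity,
\[
\pi_{i,O}(\ell_O^{d_O};t\rho)=\sum_{\xi\in O}\frac{\la\xi-\zeta,\rho\ra^{d_O}}{e_\xi(\rho)}\,(e_\xi\Pi_{i,\xi})(t\rho).
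\]
Letting $t\to0$ gives the first formula, by Lemma \ref{lead} and (H3).

For $\xi\in O$ we have $c(\xi+z)=c(O)q^{\la2\zeta+2\rho+z,z\ra}q^{2\la\xi-\zeta,z\ra}$. So the terms of \eqref{spec} with $\xi\in O$ add up to
\[
c(O)\,q^{\la2\zeta+2\rho+z,z\ra}\exp\bigl(2\tau\,\pi_{i,O}(\ell_O;z)\bigr)\,\pi_{i,O}(1;z).
\]
Setting $z=0$ gives the second formula.
\end{proof}

Let $O_0$ and $O_k$ be the orbits of $\xi_0$ and $\xi_k$. For a product of orbits $\bO=O_1\times\cdots\times O_{k-1}$, we call $Y_\bO=\bigoplus_{\bxi\in\bO}Y_{\bxi}$ a \emph{block}. Let $p_\bO$ be the projection onto it. The idempotent
\[
\Pi_\bO(z)=j(z)\,p_\bO\,j(z)^{-1}=\prod_i\pi_{i,O_i}(1;z)
\]
is holomorphic at $0$ by Proposition \ref{action}. So the following limit exists.

\begin{definition}\label{regdef}
The regularized fusion operator is given on each weight space $Y$ by
\[
\jr_S(\lambda)=\lim_{z\to0}\ j(z)\sum_\bO p_\bO\,j(z)^{-1}p_\bO=\sum_\bO\Pi_\bO(0)\,p_\bO .
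\]
\end{definition}

We abbreviate it to $\jr$. The operator $\Pi_\bO(0)$ is triangular with diagonal part $p_\bO$. Hence $\jr$ is unitriangular, and in particular invertible. The $\Pi_\bO(0)$ are orthogonal idempotents, so
\begin{equation}\label{intertw}
\Pi_\bO(0)\,\jr=\jr\,p_\bO .
\end{equation}
For generic $\lambda$ all orbits are points, and $\jr_S(\lambda)=j_S(\lambda)$ by \eqref{jPi}.

\subsection{The leading singularity}

We now compute the rank of the product of the leading coefficients $A_{i,O_i}$. The first step concerns the Shapovalov form alone.

\begin{lemma}\label{rankone}
For $\gamma=O^+-O^-$, the limit of $t^{d_O}B_\gamma(O^++t\rho)^{-1}$ as $t\to0$ is a nonzero multiple of $y_O\otimes y_O$.
\end{lemma}
\begin{proof}
Put $X=M_{O^+}^{d_O}$. By Lemma \ref{verma}(3) and the Smith normal form, the limit $T_\gamma$ of $t^{d_O}B_\gamma(O^++t\rho)^{-1}$ exists for every $\gamma\in Q^+$. It is a symmetric tensor, and the smallest subspace $Z\subseteq U^-[-\gamma]$ with $T_\gamma\in Z\otimes Z$ satisfies $Z\mm_{O^+}=X[O^+-\gamma]$.

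Suppose that $T_\gamma\ne0$. Take $V=L_\beta$ with $\beta\in\Lambda^+$ so large that $y\mapsto yv$ is injective on $U^-[-\gamma]$, where $v$ is the highest weight vector. Apply the preceding constructions to $S=(V,V^\omega)$ and $\nu=0$, with $\lambda$ replaced by $O^+-\beta\in\Xi$. Then $v\otimes v\in Y_{O^+}$, and by \eqref{two},
\[
p_{O^+-\gamma}\,A_{1,O}(v\otimes v)=\lim_{t\to0}e_{O^+}(t\rho)\,p_{O^+-\gamma}\,j(t\rho)(v\otimes v)\ne0 .
\]
By Lemma \ref{lead}, $A_{1,O}$ is also the limit of $e_{O^-}\Pi_{1,O^-}$, whose image lies in $\bigoplus_{\eta\le O^-}Y_\eta$. Hence $O^+-\gamma\le O^-$.

All weights of $X$ are therefore $\le O^-$, so $X[O^-]$ consists of singular vectors. By Lemma \ref{verma}(3) it is the line spanned by $y_O\mm_{O^+}$.
\end{proof}

\begin{proposition}\label{rankA}
The operator $A=A_{1,O_1}\cdots A_{k-1,O_{k-1}}$ has rank
\[
m_\bO:=\prod_{i=1}^km_{V_i}(O_{i-1},O_i).
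\]
\end{proposition}
\begin{proof}
Let $\bO^\pm=(O_1^\pm,\dots,O_{k-1}^\pm)$ be the largest and smallest elements of $\bO$. We first reduce to a single matrix block. By Lemma \ref{lead}, $A$ is the limit of $\prod_ie_{\xi_i}\cdot\Pi_{\bxi}$ for every $\bxi\in\bO$. Taking $\bxi=\bO^-$ shows that the image of $A$ lies in $\bigoplus_{\bet\le\bO^-}Y_{\bet}$. Taking $\bxi=\bO^+$ shows that $A$ kills $Y_{\bet}$ unless $\bet\ge\bO^+$. Since $\jr$ is unitriangular, $A'=\jr^{\,-1}A\jr$ has the same two properties and the same component $Y_{\bO^+}\to Y_{\bO^-}$. Moreover $A'=p_\bO A'p_\bO$ by \eqref{intertw}. Hence
\begin{equation}\label{corner}
\jr^{\,-1}A\,\jr=p_{\bO^-}A\,p_{\bO^+}.
\end{equation}

Next we factor this block. Each $A_{i,O_i}$ is triangular, kills $Y_{\bet}$ unless $\eta_i\ge O_i^+$, and has image in the sum of the $Y_{\bet}$ with $\eta_i\le O_i^-$. Expand the right-hand side of \eqref{corner} over descending chains from $\bO^+$ to $\bO^-$. In a nonzero term, the $i$-th coordinate must equal $O_i^+$ until $A_{i,O_i}$ is applied, and $O_i^-$ afterwards. So only one chain contributes, and along it $A_{i,O_i}$ changes only the $i$-th coordinate.

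We have
\[
p_{i,O_i^-}A_{i,O_i}p_{i,O_i^+}=\lim_{t\to0}e_{O_i^+}(t\rho)\,p_{i,O_i^-}\,j_{(V',V'')}(\lambda+t\rho)\,p_{i,O_i^+}.
\]
By \eqref{two} and Lemma \ref{rankone}, this is a nonzero multiple of the action of $y_{O_i}\otimes\omega(y_{O_i})$ on $V'[O_i^+-\xi_0]\otimes V''[\xi_k-O_i^+]$. With $\gamma=O_i^+-O_i^-$, the component that fixes the other coordinates is
\[
q^{-\gamma}\otimes\cdots\otimes q^{-\gamma}\otimes y_{O_i}\otimes\omega(y_{O_i})\otimes q^\gamma\otimes\cdots\otimes q^\gamma,
\]
where the two middle factors act on $V_i\otimes V_{i+1}$. Up to a nonzero scalar, \eqref{corner} is therefore a tensor product of $k$ maps, one for each $V_i$. We find their ranks from Proposition \ref{ranky}.

On $V_1$ the map is $y_{O_1}$ acting on $V_1[O_1^+-\xi_0]$, of rank $m_{V_1}(O_0,O_1)$. On $V_k$ it is $y_{O_{k-1}}$ acting on $V_k^\omega[O_{k-1}^+-\xi_k]$, of rank $m_{V_k^\omega}(O_k,O_{k-1})=m_{V_k}(O_{k-1},O_k)$. For $1<i<k$ it is the composition
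\[
V_i[O_i^+-O_{i-1}^+]\xrightarrow{\ y_{O_i}\ }V_i[O_i^--O_{i-1}^+]\xrightarrow{\ \omega(y_{O_{i-1}})\ }V_i[O_i^--O_{i-1}^-].
\]
The first arrow has rank $m_{V_i}(O_{i-1},O_i)$. The second is $y_{O_{i-1}}$ acting on $V_i^\omega[O_{i-1}^+-O_i^-]$, which is injective.
\end{proof}

\section{$q$-KZ equations for regularized fusion operators}\label{secKZ}

\subsection{The topological $q$-KZ equations at an arbitrary weight}\label{subMain}

For $\bO=O_1\times\cdots\times O_{k-1}$ put
\[
H_\bO=H_{O_1}\otimes\cdots\otimes H_{O_{k-1}}\simeq H^*(X_{O_1}\times\cdots\times X_{O_{k-1}},\CC).
\]
We let $f\in H_{O_i}$ act on the block $Y_\bO$ by $\jr^{\,-1}\pi_{i,O_i}(f)\,\jr$. By Proposition \ref{action} and \eqref{intertw}, this makes $Y_\bO$ a unital $H_\bO$-module. For $0<i<k$ let $N_i$ be the operator that acts on each block $Y_\bO$ as $\ell_{O_i}$. Put $N_0=N_k=0$.

\begin{theorem}[Topological $q$-KZ equations for all weights]\label{main}
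Let $q$ not be a root of unity, let $\lambda\in\hh^*$ be arbitrary, and let $S=(V_1,\dots,V_k)$ with $V_i\in\Rep$ and $k\ge2$.
\begin{enumerate}
\item The invertible operator $\jr_S(\lambda)$ satisfies
\begin{equation}\label{qKZ}
\cK_i(\lambda)\,\jr_S(\lambda)=\jr_S(\lambda)\,D_i(\lambda)\,q^{2(N_i-N_{i-1})}\qquad(1\le i\le k).
\end{equation}
All the operators $N_i$ and $D_l(\lambda)$ commute, and $N_i^{d_\lambda+1}=0$. For generic $\lambda$ we have $\jr_S(\lambda)=j_S(\lambda)$ and $N_i=0$.
\item Every block of every weight space decomposes as an $H_\bO$-module as
\[
Y_\bO\simeq H_\bO^{\oplus m_\bO}\oplus Y_\bO',\qquad m_\bO=\prod_{i=1}^km_{V_i}(O_{i-1},O_i),
\]
where $\prod_{i=1}^{k-1}N_i^{d_{O_i}}$ vanishes on $Y_\bO'$. In particular $Y'_\bO$ has no free summand.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{action} and \eqref{intertw}, the operator $\jr^{\,-1}C_i(0)\,\jr$ acts on $Y_\bO$ as $c(O_i)q^{2N_i}$. This is also true for $i=0$ and $i=k$. We have $\cK_i(\lambda)=C_{i-1}(0)^{-1}C_i(0)$ on $Y$, and $D_i(\lambda)$ acts on $Y_\bO$ by the scalar $c(O_i)/c(O_{i-1})$. This proves \eqref{qKZ} and the commutativity. Since $\ell_O^{d_O+1}=0$ and $d_O\le d_\lambda$, we get $N_i^{d_\lambda+1}=0$. For generic $\lambda$ we have $d_\lambda=0$, and $\jr_S(\lambda)=j_S(\lambda)$ was noted after Definition \ref{regdef}.

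(2) By (H1) and (H2), $H_\bO$ is a local Frobenius algebra with socle spanned by $\sigma=\bigotimes_i\ell_{O_i}^{d_{O_i}}$. By Propositions \ref{action} and \ref{rankA}, $\sigma$ has rank $m_\bO$ on $Y_\bO$. Choose $m_\bO$ vectors whose images under $\sigma$ are linearly independent. They define a map $H_\bO^{\oplus m_\bO}\to Y_\bO$ that is injective on the socle, hence injective. It splits because $H_\bO$ is self-injective. Comparing ranks shows that $\sigma$ kills the complement.
\end{proof}

\begin{remark}
The operators $N_i$ can be read off from the fusion operator. Let $z^{(l)}$ act on $V_l[\beta]$ by $\la\beta,z\ra$. Since $\sum_\xi\la\xi-\zeta,z\ra p_{i,\xi}=\la\xi_0-\zeta,z\ra+z^{(1)}+\cdots+z^{(i)}$, we have
\[
\jr_S(\lambda)\,N_i\,\jr_S(\lambda)^{-1}=\lim_{z\to0}\ j_S(\lambda+z)\,(z^{(1)}+\cdots+z^{(i)})\,j_S(\lambda+z)^{-1}.
\]
\end{remark}

\subsection{Jordan blocks and poles}\label{subSharp}

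The nilpotency order in Theorem \ref{main} is optimal at every weight, and the $N_i$ obey no further universal relations.

\begin{corollary}\label{sharp}
Fix $\lambda\in\hh^*$ and $k\ge2$, and let $S$ range over all $k$-tuples in $\Rep$.
\begin{enumerate}
\item A polynomial $f\in\CC[x_1,\dots,x_{k-1}]$ satisfies $f(N_1,\dots,N_{k-1})=0$ for all $S$ if and only if it lies in the ideal $I=(x_1^{d_\lambda+1},\dots,x_{k-1}^{d_\lambda+1})$.
\item The maximal size of a Jordan block of $\cK_i(\lambda)$ is $d_\lambda+1$ for $i=1,k$, and $2d_\lambda+1$ for $1<i<k$.
\item The maximal order of the pole of $j_S(\lambda+t\rho)$ at $t=0$ is $(k-1)d_\lambda$.
\end{enumerate}
In particular, the equations \eqref{old} have an invertible solution for all $S$ if and only if $\lambda$ is generic.
\end{corollary}
\begin{proof}
Take $\nu=0$, a regular orbit $O\subseteq\lambda+Q$, and $\bO=O^{k-1}$. Let all $V_i$ equal $L_{2n\rho}$. Any finite subset of $Q$ consists of weights of $L_{2n\rho}$ once $n$ is large, so $m_\bO>0$ for large $n$. Then $H_\bO$ acts faithfully on $Y_\bO$. The classes $\ell_{O_i}$ generate a subalgebra isomorphic to $\CC[x_1,\dots,x_{k-1}]/I$. Together with Theorem \ref{main}(1), this proves (1).

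By \eqref{qKZ}, the Jordan blocks of $\cK_i(\lambda)$ have the same sizes as those of $N_i-N_{i-1}$. Modulo $I$, the last nonzero power of $x_i$ is the $d_\lambda$-th, and that of $x_i-x_{i-1}$ is the $2d_\lambda$-th. This proves (2). The final claim follows because $D_i(\lambda)$ is diagonal.

The upper bound in (3) follows from \eqref{jPi} and Lemma \ref{lead}. In the example above, $p_{\bO^-}Ap_{\bO^+}$ is nonzero by \eqref{corner}, and it is the limit of $e_{O^+}(t\rho)^{k-1}p_{\bO^-}j(t\rho)p_{\bO^+}$. So the bound is attained.
\end{proof}

For a given $S$ we can say exactly how far \eqref{old} extends by analytic continuation. Call $\xi$ an \emph{intermediate weight at $i$} if $p_{i,\xi}\ne0$, that is, if $V'[\xi-\xi_0]\ne0$ and $V''[\xi_k-\xi]\ne0$.

\begin{corollary}
The function $j_S|_Y$ fails to be holomorphic at $\lambda$ if and only if, for some $i$ and some $\alpha\in\Phi_\lambda$, there are two distinct intermediate weights at $i$ of the form $\xi$ and $s_\alpha*\xi$.
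\end{corollary}
\begin{proof}
If there is no such pair, all $\Pi_{i,\xi}$ are holomorphic at $0$ by Lemma \ref{res}. Then so is $j$, by \eqref{jPi}.

Suppose that there is such a pair. For a dense set of $z_0\in\alpha^\perp$ we have $\Phi_{\lambda+z_0}=\{\pm\alpha\}$, and $\{\xi+z_0,\,s_\alpha*\xi+z_0\}$ is an orbit for $\lambda+z_0$. Proposition \ref{rankA}, applied to $(V',V'')$ at $\lambda+z_0$, shows that the leading coefficient for this orbit is nonzero. So $\Pi_{i,\xi}$ has a pole at $z_0$, and hence so does the unitriangular operator $j$. The polar set is closed, so it contains $0$.
\end{proof}

\subsection{The ABRR operator}\label{subABRR}

We finish with $k=2$, where $\cK_2(\lambda)=\cR^{21}\kappa^{-1}q_2^{2\theta(\lambda)}$ is the ABRR operator.

\begin{corollary}
Let $V_1,V_2\in\Rep$.
\begin{enumerate}
\item For all $\lambda$ and $\nu$, the number of Jordan blocks of $\cK_2(\lambda)$ of size $d_\lambda+1$ on $(V_1\otimes V_2)[\nu]$ is
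\[
\sum_{O\ \mathrm{regular}}m_{V_1}(O_0,O)\,m_{V_2}(O,O_2).
\]
\item The Jordan form of $\cK_2(-\rho)$ on $(V_1\otimes V_2)[0]$ is the following. Each $\beta\in\Lambda^+$, with orbit $O=W\beta-\rho$, and each $0\le s\le d_O/2$ contribute
\[
\dim V_1[\beta]\,\dim V_2[-\beta]\,\bigl(b_s(O)-b_{s-1}(O)\bigr)
\]
Jordan blocks of size $d_O+1-2s$ with eigenvalue $q^{-\la\beta,\beta\ra}$. There are no others.
\end{enumerate}
\end{corollary}
\begin{proof}
The number in (1) is the rank of $N_1^{d_\lambda}$, which Theorem \ref{main}(2) computes. In (2) we have $O_0=O_2=\{-\rho\}$. So $m_\bO=\dim V_1[\beta]\dim V_2[-\beta]$ and $\dim Y_\bO=|O|\,m_\bO$. Hence $Y_\bO'=0$, and (H2) applies.
\end{proof}

For example, let $\g=\mathfrak{sl}_3$ and let $V_1=V_2$ be the adjoint module. On the zero weight space, $\cK_2(-\rho)$ has Jordan type $(4,2,1,1,1,1)$.

On large tensor powers the free summands fill almost the whole space, whatever the weight $\lambda$. Let $b_s$ be the number of elements of length $s$ in the Coxeter group $W_\lambda$. Thus $b_s=b_s(O)$ for every regular orbit $O$.

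\begin{corollary}
Let $\lambda\in\hh^*$ and $\nu\in Q$, and let $V\in\Rep$ be nontrivial on each simple factor of $\g$. Put $V_1=V^{\otimes n}$, $V_2=(V^*)^{\otimes n}$ and $Y_n=(V_1\otimes V_2)[\nu]$. For $0\le s\le d_\lambda/2$,
\[
\lim_{n\to\infty}\frac{\#\{\text{Jordan blocks of $\cK_2(\lambda)|_{Y_n}$ of size $d_\lambda+1-2s$}\}}{\dim Y_n}=\frac{b_s-b_{s-1}}{|W_\lambda|}.
\]
For every other size the corresponding limit is zero.
\end{corollary}
\begin{proof}
Put $u_n(\xi)=\dim V^{\otimes n}[\xi-\lambda]$, viewed as an element of $\ell^2(\Xi)$. Let $\chi$ be the character of $V$ on the compact torus dual to $\Lambda$. By Parseval's identity,
\[
\|u_n\|^2=\int|\chi|^{2n},\qquad\|u_n(\cdot+\gamma)-u_n\|^2=\int|\chi|^{2n}|e^\gamma-1|^2 .
\]
The function $|\chi|$ is maximal only where all weights of $V$ take the same value. Each simple root is a difference of two weights of $V$, so at such points $e^\gamma=1$ for all $\gamma\in Q$. Hence
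\begin{equation}\label{flat}
\|u_n(\cdot+\gamma)-u_n\|=o(\|u_n\|)\qquad(\gamma\in Q).
\end{equation}

Consider the following four functions of $\xi\in\Xi$:
\[
\dim V_1[\xi-\xi_0],\quad\dim V_2[\xi_2-\xi],\quad m_{V_1}(O_0,W_\lambda*\xi),\quad m_{V_2}(W_\lambda*\xi,O_2).
\]
Each is the minimum of the translates of $u_n$ by a finite subset of $Q$ that does not depend on $n$. By \eqref{flat}, each is within $o(\|u_n\|)$ of $u_n$.

The restriction of $u_n$ to a wall $\{n_\alpha=0\}$ has norm $o(\|u_n\|)$. Indeed, for any fixed $r$, the translates of the wall by $\alpha,2\alpha,\dots,r\alpha$ are disjoint, and by \eqref{flat} the restrictions to them have the same norm up to $o(\|u_n\|)$.

Now $\dim Y_n$ is the inner product of the first two functions. The free summands attached to regular orbits have total dimension equal to the inner product of the last two, taken off the walls. Both numbers are $(1+o(1))\|u_n\|^2$. So the remaining summands have dimension $o(\dim Y_n)$, and the claim follows from (H2).
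\end{proof}

\section*{Conclusion}

The topological $q$-KZ equations hold at every highest weight once the fusion operator is regularized and the diagonal side is corrected by Lefschetz operators. The nilpotency order of these corrections is determined by the integral root system, and the number of free summands is a product of weight multiplicities. We have not determined the complementary modules $Y'_\bO$. They vanish for $k=2$, $\lambda=-\rho$ and $\nu=0$, and they are negligible for the ABRR operator on large tensor powers. Describing them in general is what remains for a complete Jordan form for every individual $S$.

\end{document}
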